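\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{oque}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\se}{\subseteq}
\DeclareMathOperator{\dist}{dist}

\title{Separating graphs with no fat minor by few balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $n$-vertex graph with no $d$-fat $H$-minor has a balanced
separator covered by $O_H(\sqrt n)$ balls of radius $12d$. This confirms a
conjecture of Bonnet, Le, Pilipczuk and Pilipczuk.
\end{abstract}

\section{Introduction}

Carmesin \cite{wheel} characterised the graphs with no bounded subdivision of a
wheel. His proof cuts a graph along small local separators until it reaches a
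part that cannot be cut, and there it assembles a wheel from short pieces that
fan out from a centre. We prove a similar dichotomy in coarse graph theory, where
separators are made of balls and the pieces have to be far apart.

By a theorem of Alon, Seymour and Thomas \cite{AST}, which extends the planar
separator theorem \cite{LT}, an $n$-vertex graph with no $H$-minor has a balanced
separator of $O_H(\sqrt n)$ vertices. The coarse counterparts of minors are fat
minors \cite{GP}; see Section~\ref{sec:fat} for the definition. Bonnet, Le,
Pilipczuk and Pilipczuk \cite[Conjecture~1]{BLPP} conjectured that for all $H$ and
$d$ there are $c$ and $r$ such that every $n$-vertex graph with vertex weights and
no $d$-fat $H$-minor has a balanced separator covered by $c\sqrt n$ balls of
radius $r$. We prove this in a stronger form.

Let $W$ be a finite set of vertices of a graph $G$, with non-negative weights. A
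set of balls of $G$ is a \emph{balanced separator} for $W$ if, after deleting these
balls from $G[W]$, no component has more than half of the weight of $W$.

\begin{thm}\label{main}
Let $H$ be a finite graph, let $h=|V(H)|+2|E(H)|$, and let $d\geq 1$ be an
integer. Let $G$ be a graph and $W$ a finite weighted set of its vertices that is
covered by $N$ balls of radius $d$. Then at least one of the following holds.
\begin{enumerate}
 \item $G$ has a $d$-fat $H$-minor;
 \item $W$ has a balanced separator of at most $12h^2\sqrt N$ balls of radius $12d$.
\end{enumerate}
\end{thm}

The conjecture is the case $W=V(G)$ and $N=n$. In Theorem~\ref{main} the number of
balls does not depend on $d$, their radius does not depend on $H$, and the size of
$W$ is itself measured in balls. The order $\sqrt N$ is best possible
(Example~\ref{sharp}), and the proof gives a deterministic polynomial-time
algorithm (Remark~\ref{algo}).

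As in \cite{wheel}, one can also exclude just those copies of $H$ that are bounded.

\begin{thm}\label{bounded}
In the setting of Theorem~\ref{main}, let $\ell\geq 1$ be an integer and
$L=\ell\log_2(2N)$. Then at least one of the following holds.
\begin{enumerate}
 \item $G$ has a $40dL$-bounded $d$-fat model of $H$;
 \item $W$ has a balanced separator of at most $hN/\ell+3h^2L$ balls of radius $12d$.
\end{enumerate}
\end{thm}

{\bf Related results.}
The closest earlier result is that of \cite{BLPP}, where the conjecture is proved
with $n^{1/2+\varepsilon}$ in place of $\sqrt n$ and with a radius that depends on
$\varepsilon$. For graphs with $m$ edges, separators of $O(\sqrt m)$ vertices were
found by Lee \cite{Lee} in region intersection graphs over a proper minor-closed
class, and by Korhonen and Lokshtanov \cite{KL} when an induced minor is excluded.
Theorem~\ref{bounded} is a coarse version of the theorem of Plotkin, Rao and Smith
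\cite{PRS} on shallow minors.

Theorem~\ref{main} cannot be transferred from \cite{AST} by a quasi-isometry.
Indeed, graphs with no fat $H$-minor need not be quasi-isometric to graphs with no
$H$-minor \cite{DHIM}, or even to graphs that exclude any fixed minor \cite{AD}.

\vspace{0.3cm}

The
process of adding and discarding branch sets comes from \cite{AST}. The charging of
deleted vertices and the layer argument in Section~\ref{sec:bounded} come from
\cite{PRS}.

The difficulty with fat minors is that one has to delete a whole neighbourhood of
each branch set, while the branch sets may have to be large. We use two ideas to
deal with this. Firstly, we grow a branch set one vertex at a time. Each step
raises the number of balls needed to cut off its neighbourhood by at most one, so
we can stop while this number is still small. Secondly, the paths between branch
sets have length only $8d$. So a single ball protects such a path, and we can
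afford to keep that ball for ever.

We have not tried to optimise the radius.

\begin{oque}
What is the infimum of all $\alpha$ such that, for all $H$ and $d$, the $n$-vertex
graphs with no $d$-fat $H$-minor have balanced separators of $O_{H,d}(\sqrt n)$
balls of radius $\alpha d$?
\end{oque}

\section{Bounded fat minors}\label{sec:fat}

We fix $G$, $H$, $h$, $d$, $W$ and $N$ as in Theorem~\ref{main}, with $H$ and $W$
nonempty. The graph $G$ may be infinite. Distances are measured in $G$, and
$B(A,r)$ is the set of vertices at distance at most $r$ from $A$.

A \emph{$d$-fat model} of $H$ consists of a connected subgraph $B_v$ of $G$ for each
vertex $v$ of $H$, and a path $P_e$ from $B_u$ to $B_v$ for each edge $e=uv$ of $H$.
Any two of these subgraphs must have distance at least $d$, unless they are $B_v$
and $P_e$ for an end $v$ of $e$. If there is such a model, $G$ has a \emph{$d$-fat
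$H$-minor}. The model is \emph{$b$-bounded} if each $B_v$ and each $P_e$, as a graph
in its own right, has diameter at most $b$.

We shall build a slightly different object. A \emph{frame} of order $m$ consists of
$m$ connected subgraphs of $G$, its \emph{hubs}, and for any two hubs a path of
length $8d$ from one to the other, their \emph{spoke}, such that:
\begin{itemize}
 \item[(F1)] any two hubs have distance at least $4d$;
 \item[(F2)] each spoke has distance at least $2d$ from all hubs except its own two;
 \item[(F3)] two spokes with no hub in common have distance at least $d$.
\end{itemize}
Spokes at a common hub may be close. Subdividing every edge of $H$ twice takes
care of this; the same device is used for induced minors in \cite{KL}.

\begin{lem}\label{frame}
If $G$ has a frame of order $h$, then it has a $d$-fat model of $H$. If all hubs
have diameter at most $D$, the model can be chosen $(2D+16d)$-bounded.
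\end{lem}

\begin{proof}
Name the hubs $X_v$ for $v\in V(H)$, and $X_{e,v}$ for each edge $e$ of $H$ and each
end $v$ of $e$. Let $B_v$ be the union of $X_v$ and its spokes to the hubs $X_{e,v}$
with $e$ incident with $v$. For an edge $e=uv$, the union of $X_{e,u}$, $X_{e,v}$ and
their spoke is connected and meets both $B_u$ and $B_v$. Let $P_e$ be a shortest
path from $B_u$ to $B_v$ in this union.

Say that $B_v$ \emph{involves} $X_v$ and all hubs $X_{e,v}$, and that $P_e$ involves
$X_{e,u}$ and $X_{e,v}$. Each of these subgraphs lies in the union of the hubs it
involves and spokes between them. Two of them involve a common hub only if they
are $B_v$ and $P_e$ for an end $v$ of $e$. So (F1)--(F3) give the required distances.
Finally, $B_v$ has diameter at most $D+16d$, and $P_e$ has length at most $2D+8d$.
\end{proof}

The next lemma keeps a new spoke away from the rest of a frame.

\begin{lem}\label{half}
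Let $P$ be a path of length $8d$ with ends $x$ and $y$. If $\dist(x,A)\geq 2a$ and
$\dist(y,A)\geq 8d$, then $\dist(P,A)\geq a$.
\end{lem}

\begin{proof}
Let $v$ be the vertex reached from $x$ after $j$ steps along $P$. Comparing with $x$
gives $\dist(v,A)\geq 2a-j$. Comparing with $y$ gives $\dist(v,A)\geq j$.
\end{proof}

\begin{eg}\label{sharp}
In the $k\times k$ grid, replace each edge by a path of length $2d$. Give weight
one to the original vertices and weight zero to the others. This graph is planar,
so it has no $d$-fat $K_5$-minor, and it is covered by $N=k^2$ balls of radius $d$.
A ball of radius $12d$ meets at most $13$ rows and at most $13$ columns. So fewer
than $k/26$ such balls miss some column and more than half of the rows. Hence every
balanced separator has at least $\sqrt N/26$ balls of radius $12d$.
\end{eg}

\section{Reduction to the construction of one hub}\label{sec:red}

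From now on, a \emph{ball} has radius $12d$ unless another radius is given. For a
set $Z$ of balls and a vertex set $A$, we write $A-Z$ for the set of vertices of $A$
in no ball of $Z$. A vertex set is \emph{connected} if it induces a connected
subgraph, and its \emph{components} are defined accordingly.

Assign each vertex of $W$ to one of the $N$ given balls of radius $d$ that contains
it. The nonempty classes of this partition are the \emph{cells}. Each cell has a
\emph{centre} at distance at most $d$ from all its vertices. The \emph{ball of a
cell} is the ball around its centre. We write $\nu(A)$ for the number of cells
that meet $A$.

A subset of $W$ is \emph{heavy} if it has more than half of the weight of $W$. Any
two heavy sets intersect. So all heavy connected subsets of a set lie in one of its
components.

Let $C\se W$. A set $Z$ of balls \emph{fences} a vertex set or subgraph $Y$ \emph{in
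$C$} if every heavy connected subset of $C-Z$ has distance more than $8d$ from $Y$.
The following properties are immediate.
\begin{itemize}
 \item If $Z$ covers $B(Y,8d)$, then it fences $Y$.
 \item If $Z$ fences $Y$ and $Z'$ fences $Y'$, then $Z\cup Z'$ fences $Y\cup Y'$.
 \item A fence in $C$ is also a fence in every subset of $C$.
\end{itemize}

Let $t\geq 1$ be an integer. A connected set $C\se W$ is \emph{$t$-solid} if $C-Z$
has a heavy component for every set $Z$ of at most $t$ balls. Then no $t$ balls
fence $C$ in $C$, and $\nu(C)>t$. Solid sets are our parts that cannot be cut.

Given vertices $y_1,\dots,y_m\in C$, a \emph{$(t,z)$-hub} for them is a connected
subgraph $X$ of $G$ that contains $y_1,\dots,y_m$ and satisfies:
\begin{itemize}
 \item[(H1)] every vertex of $X$ has distance at most $4d$ from $C$;
 \item[(H2)] $\nu(V(X)\cap C)\geq t$;
 \item[(H3)] some set of at most $z$ balls fences $X$ in $C$.
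\end{itemize}
A \emph{$t$-cheap cut} of $C$ is a set $Z$ of $q\geq 1$ balls such that
$tq\leq\nu(C)$ and every component $K$ of $C-Z$ satisfies $\nu(K)\leq\nu(C)-tq$.

\begin{lem}\label{reduction}
Assume that whenever $C$ is $t$-solid and $y_1,\dots,y_m\in C$ with $1\leq m\leq h$,
we are given a $(t,z)$-hub for these vertices or a $t$-cheap cut of $C$. Then $G$
has a frame of order $h$ whose hubs are among the given ones, or $W$ has a balanced
separator of at most
\[ s=hN/t+hz+t \]
balls.
\end{lem}

\begin{proof}
Assume that there is no such separator. Then for every set $Z$ of at most $s$
balls, $W-Z$ has a heavy component, which we denote by $K(Z)$. Note that $Z\se Z'$
implies $K(Z')\se K(Z)$.

A \emph{state} consists of a frame of order at most $h$ whose hubs are among the
given ones, a set $O$ of balls, a set $C\se W$, and for each hub $X$ a set $Z_X$ of at
most $z$ balls. Writing $Z=O\cup\bigcup_X Z_X$, we require:
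\begin{itemize}
 \item[(S1)] $O$ covers $B(P,8d)$ for every spoke $P$, and
 $|O|\leq \frac ht\,(N-\nu(C))$;
 \item[(S2)] $C$ is a component of the set obtained from $W-O$ by deleting
 $B(X,8d-1)$ for every hub $X$;
 \item[(S3)] $Z_X$ fences $X$ in $C$ for every hub $X$;
 \item[(S4)] $K(Z)\se C$.
\end{itemize}
By (S1) we have $|Z|\leq s-t$, so $K(Z)$ is defined. Moreover, for every set $Z'$ of
at most $t$ balls, $K(Z\cup Z')$ is a heavy connected subset of $C-Z'$. So in every
state $C$ is $t$-solid. By (S1) and (S2), $C$ has distance at least $8d$ from all
hubs and spokes.

The empty frame with $O=\emptyset$ and $C=K(\emptyset)$ is a state. Call a hub $X$
\emph{idle} if no vertex of $C$ has a neighbour in $W\cap B(X,8d-1)$.

\begin{sublem}\label{idle}
Discarding an idle hub $X$, together with its spokes and the set $Z_X$, yields a
state with the same $O$ and $C$.
\end{sublem}

\begin{proof}
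Conditions (S1) and (S3) are unaffected. Every neighbour of $C$ in $W\setminus C$
lies in a ball of $O$ or in $B(X',8d-1)$ for some hub $X'\neq X$. So (S2) still holds.

Let $Z'$ be the union of $O$ and the remaining sets $Z_{X'}$. Suppose that
$K(Z')\not\se C$. As $K(Z)\se K(Z')$, there is a path in $K(Z')$ from $K(Z)$ to a
vertex outside $C$. Let $v$ be its first vertex outside $C$, and let $Q$ be its part
before $v$. Since $v$ is in no ball of $O$, it lies in $B(X',8d-1)$ for some hub
$X'\neq X$. Now $K(Z)\cup V(Q)$ is a heavy connected subset of $C-Z_{X'}$ at distance
at most $8d$ from $X'$. This contradicts (S3), and so (S4) holds.
\end{proof}

\begin{sublem}\label{round}
If a state has fewer than $h$ hubs and none of them is idle, then there is a state
in which $\nu(C)$ is smaller.
\end{sublem}

\begin{proof}
Let $X_1,\dots,X_m$ be the hubs. As $X_i$ is not idle, some vertex $y_i\in C$ has
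distance exactly $8d$ from $X_i$. Let $P_i$ be a shortest path from $y_i$ to $X_i$.
We apply the assumption of the lemma to $y_1,\dots,y_m$; if $m=0$, we apply it to an
arbitrary vertex of $C$.

{\bf Case 1:} we are given a $t$-cheap cut, with $q$ balls. Add them to $O$, to
obtain $O'$. Since $tq\leq\nu(C)$, we have $|O'|\leq hN/t$. So $K(Z\cup O')$ is
defined, and it lies in a component $C'$ of $C-O'$. Then $\nu(C')\leq\nu(C)-tq$, and
the old frame forms a state with $O'$ and $C'$.

{\bf Case 2:} we are given a $(t,z)$-hub $X$, with fence $Z_X$. Add $X$ to the frame,
with the spokes $P_1,\dots,P_m$. We check that the result is a frame.

By (H1), $X$ has distance at least $8d-4d=4d$ from all old hubs and old spokes. The
end $y_i$ of $P_i$ has distance at least $8d$ from all old hubs and old spokes, and
its other end lies in $X_i$. So by (F1) and Lemma~\ref{half}, $P_i$ has distance at
least $2d$ from each $X_j$ with $j\neq i$. By (F2) and Lemma~\ref{half}, it has
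distance at least $d$ from each old spoke of which $X_i$ is not a hub. Any two new
spokes have the hub $X$ in common. Thus (F1)--(F3) hold.

Obtain $O'$ from $O$ by adding the ball around the middle vertex of each $P_i$. This
ball contains $B(P_i,8d)$. As $m<h$ and $\nu(C)\geq t$, we have $|O'|\leq hN/t$. Hence
$K'=K(Z\cup O'\cup Z_X)$ is defined. It is a heavy connected subset of $C-Z_X$, so it
misses $B(X,8d)$. Let $C'$ be the component of $(C-O')\setminus B(X,8d-1)$ that
contains $K'$. Then (S2), (S3) and (S4) hold for the new frame with $O'$ and $C'$.

Any two vertices of a cell have distance at most $2d$. So $C'$ misses every cell that
meets $V(X)\cap C$, and (H2) gives $\nu(C')\leq\nu(C)-t$. This proves (S1).
\end{proof}

Starting from the first state, we alternately discard all idle hubs and apply
Sublemma~\ref{round}. As $\nu(C)$ cannot decrease for ever, we reach a state with $h$
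hubs.
\end{proof}

The two theorems now follow from two ways of finding hubs, which we prove in
Section~\ref{sec:hub}. In both, $C$ is $t$-solid and $y_1,\dots,y_m\in C$ with
$1\leq m\leq h$.

\begin{lem}\label{hub1}
If $t\geq\sqrt N$, then there is a $(t,4ht)$-hub for $y_1,\dots,y_m$.
\end{lem}

\begin{lem}\label{hub2}
Let $L=t\log_2(2N)$. Then $C$ has a $t$-cheap cut, or there is a $(t,2hL)$-hub for
$y_1,\dots,y_m$ of diameter at most $12dL$.
\end{lem}

\begin{proof}[Proof that Lemma~\ref{hub1} implies Theorem~\ref{main}]
Apply Lemma~\ref{reduction} with $t=\lceil\sqrt N\rceil$ and $z=4ht$. Then
$s\leq ht+4h^2t+t\leq 6h^2t\leq 12h^2\sqrt N$. By Lemma~\ref{frame}, a frame of order
$h$ gives a $d$-fat $H$-minor.
\end{proof}

\begin{proof}[Proof that Lemma~\ref{hub2} implies Theorem~\ref{bounded}]
Apply Lemma~\ref{reduction} with $t=\ell$ and $z=2hL$. As $\ell\leq L$, we have
$s\leq hN/\ell+3h^2L$. By Lemma~\ref{frame}, a frame of order $h$ whose hubs have
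diameter at most $12dL$ gives a $40dL$-bounded model.
\end{proof}

\section{From a solid set to a hub}\label{sec:hub}

Throughout this section, $C$ is $t$-solid, $y_1,\dots,y_m\in C$ with $1\leq m\leq h$,
and all fences are fences in $C$. In Section~\ref{sec:chain} we turn paths of cells
into walks of $G$. In Section~\ref{sec:bounded} we prove Lemma~\ref{hub2}, for which a
hub can be built from such walks alone. For Lemma~\ref{hub1} these walks may be too
long. So in Section~\ref{sec:grow} we first grow the vertices $y_i$ into larger
fenced sets, and in Section~\ref{sec:final} we join these sets.

\subsection{Trees of cells}\label{sec:chain}

The \emph{cell graph} has as vertices the cells that meet $C$. Two of them are
adjacent if an edge of $G[C]$ runs between them. This graph is connected, as $C$ is.

\begin{lem}\label{lift}
Let $T$ be a subtree of the cell graph, and let $A\se C$ be a nonempty subset of the
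union of its cells. Then $G$ has a connected subgraph $X\supseteq A$ such that:
\begin{enumerate}
 \item $X$ contains a vertex of $C$ from each cell of $T$;
 \item every vertex of $X$ has distance at most $d$ from $C$;
 \item the balls of the cells of $T$ cover $B(X,8d)$;
 \item if every path of $T$ has at most $p$ cells, then $X$ has diameter at most $3dp$.
\end{enumerate}
\end{lem}

\begin{proof}
For each edge of $T$ choose an edge of $G[C]$ between its two cells. Join each end of
a chosen edge, and each vertex of $A$, to the centre of its cell by a path of length
at most $d$. Let $X$ be the union of these edges and paths. The first three
properties are clear. Any two vertices of $X$ are joined by a walk in $X$ that
follows a path of $T$ and uses at most $2d+1\leq 3d$ edges for each of its cells.
\end{proof}

\subsection{The bounded case}\label{sec:bounded}

\begin{proof}[Proof of Lemma~\ref{hub2}]
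Let $\Lambda_0,\dots,\Lambda_D$ be the nonempty distance classes of the cell graph
from the cell of $y_1$. We distinguish two cases.

{\bf Case 1:} $D+1\leq 2L$. Take a breadth-first spanning tree of the cell graph,
rooted at the cell of $y_1$. Its paths from the root to the cells of $y_1,\dots,y_m$
have at most $2hL$ cells in total. If they have fewer than $t$ cells, extend their
union to a subtree with exactly $t$ cells; this is possible as $\nu(C)>t$. Call the
resulting subtree $T$. It has at least $t$ and at most $2hL$ cells, and each of its
paths has at most $4L$ cells. Lemma~\ref{lift} with $A=\{y_1,\dots,y_m\}$ gives the
required hub.

{\bf Case 2:} $D+1>2L$. Then $D-1>2t\log_2N$. Let $a_j$ and $b_j$ be the numbers of
cells in the classes before and after $\Lambda_j$, respectively. For
$1\leq j\leq D-1$, both are positive.

If $t|\Lambda_j|>a_j$, then $a_{j+1}>(1+1/t)a_j$. Since $(1+1/t)^t\geq 2$, this happens
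for at most $t\log_2N$ of these indices $j$. The same bound holds for the indices
with $t|\Lambda_j|>b_j$. Hence some $j$ satisfies $t|\Lambda_j|\leq\min(a_j,b_j)$.

Let $Z$ consist of the balls of the cells in $\Lambda_j$. Each component of $C-Z$
misses all cells before $\Lambda_j$ or all cells after it. So $Z$ is a $t$-cheap cut.
\end{proof}

\subsection{Growing fenced sets}\label{sec:grow}

For $Y\se C$, write $Y^+=C\cap B(Y,8d)$.

\begin{lem}\label{dichotomy}
Let $Y$ and $Y'$ be nonempty subsets of $C$. Then one of the following holds.
\begin{enumerate}
 \item The cell graph has a path with at most $N/t$ cells from a cell meeting $Y^+$
 to a cell meeting $Y'^+$;
 \item some set of fewer than $t$ balls fences $Y$ or fences $Y'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda_0$ be the set of cells meeting $Y^+$, and let $\Lambda_j$ be the set of
cells at distance $j$ from $\Lambda_0$ in the cell graph. Let $D$ be minimal such that
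a cell of $\Lambda_D$ meets $Y'^+$. If each of $\Lambda_0,\dots,\Lambda_D$ has at least
$t$ cells, then $D+1\leq N/t$, and the first outcome holds.

Otherwise some $\Lambda_j$ with $j\leq D$ has fewer than $t$ cells. Let $Z$ consist of
their balls. Every path of $G[C]$ from $Y^+$ to $Y'^+$ meets a cell of $\Lambda_j$. So the
heavy component of $C-Z$ misses $Y^+$ or misses $Y'^+$. That is, $Z$ fences $Y$ or $Y'$.
\end{proof}

\begin{lem}\label{grow}
There are connected sets $Y_1,\dots,Y_m\se C$ with $y_i\in Y_i$ such that:
\begin{enumerate}
 \item $\nu(Y_1)\geq t$;
 \item each $Y_i$ is fenced by at most $t$ balls;
 \item for each $i\geq 2$, the cell graph has a path with at most $N/t$ cells from a
 cell meeting $Y_1^+$ to a cell meeting $Y_i^+$.
\end{enumerate}
\end{lem}

\begin{proof}
As $C$ is connected and $\nu(C)>t$, it has a connected subset $Y_1\ni y_1$ that meets
exactly $t$ cells. The balls of these cells fence $Y_1$. For $i\geq 2$ let
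$Y_i=\{y_i\}$, which is fenced by the ball around $y_i$. Now the first two conditions
hold.

Suppose that the third fails for some $i$. By Lemma~\ref{dichotomy}, one of the sets
$Y_1$ and $Y_i$, call it $Y$, is fenced by a set $Z$ of fewer than $t$ balls. Since $C$ is
$t$-solid, $Y\neq C$. So some vertex $v\in C\setminus Y$ has a neighbour in $Y$. Add $v$
to $Y$. The enlarged set is connected, and it is fenced by $Z$ together with the ball
around $v$. Thus the first two conditions still hold.

The sets only grow, and $C$ is finite. So after finitely many steps the third
condition holds as well.
\end{proof}

\subsection{Final step}\label{sec:final}

\begin{proof}[Proof of Lemma~\ref{hub1}]
Take $Y_1,\dots,Y_m$ as in Lemma~\ref{grow}. For each $i\geq 2$, take a path of at
most $N/t\leq t$ cells as in that lemma. Let $a_i\in Y_1^+$ be a vertex of its first
cell and $a_i'\in Y_i^+$ a vertex of its last cell. Apply Lemma~\ref{lift} to this
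path with $A=\{a_i,a_i'\}$, to obtain a connected subgraph $F_i$. Let $R_i$ be a
shortest path from $a_i$ to $Y_1$, and $R_i'$ a shortest path from $a_i'$ to $Y_i$.

Let $X$ be the union of all graphs $G[Y_i]$, $F_i$, $R_i$ and $R_i'$. It is connected and
contains $y_1,\dots,y_m$. Condition (H2) holds as $\nu(Y_1)\geq t$.

The paths $R_i$ and $R_i'$ have length at most $8d$ and both their ends in $C$. So all
their vertices have distance at most $4d$ from $C$. Together with Lemma~\ref{lift},
this gives (H1).

Each $Y_i$ is fenced by at most $t$ balls, and so is each $F_i$ by Lemma~\ref{lift}. Each
of the paths $R_i$ and $R_i'$ lies within distance $4d$ of one of its middle vertices, so
it is fenced by the ball around that vertex. Hence $X$ is fenced by at most
$m(2t+2)\leq 4ht$ balls. This is (H3).
\end{proof}

\begin{rem}\label{algo}
The proofs use the existence of a heavy component only for sets of at most $s$ balls
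that they construct explicitly. If one of these leaves no heavy component, it is the
desired separator. Every step is a breadth-first search or a computation of
components. Lemma~\ref{reduction} takes at most $N$ rounds, and Lemma~\ref{grow} takes at
most $h|W|$ steps. So for finite $G$, given the $N$ balls, one of the outcomes of
Theorem~\ref{main} or of Theorem~\ref{bounded} can be found in deterministic polynomial
time.
\end{rem}

\section{Concluding remarks}

An induced subgraph of a graph with no $d$-fat $H$-minor may well have such a minor,
as distances grow when vertices are deleted. This is why we stated Theorem~\ref{main}
for arbitrary sets $W$. In that form it can be applied recursively.

\begin{cor}
Every $n$-vertex graph with no $d$-fat $H$-minor has a tree-decomposition in which each
bag is covered by at most $41h^2\sqrt n$ balls of radius $12d$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} with unit weights and $N=|W|$, first to $W=V(G)$ and then
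recursively to each remaining component. As the bag of a node of the recursion tree,
take the vertices deleted at that node or at one of its ancestors. This is a
tree-decomposition. Since $|W|$ at least halves at each level, a bag is covered by at most
$12h^2\sqrt n\sum_{j\geq 0}2^{-j/2}\leq 41h^2\sqrt n$ balls.
\end{proof}

In a graph of bounded degree, balls of radius $12d$ have bounded size. So
Theorem~\ref{main} also bounds the separation profile of Benjamini, Schramm and Tim\'ar
\cite{BST}. Its value at $n$ is the least $k$ such that every subgraph on at most $n$
vertices has a balanced separator of at most $k$ vertices.

\begin{cor}
If the separation profile of a graph of bounded degree is not $O(\sqrt n)$, then this
graph has a $d$-fat $H$-minor for every finite graph $H$ and every $d$. \qed
\end{cor}

For $H=K_q$, Theorem~\ref{main} gives $O(q^4\sqrt N)$ balls, whereas \cite{AST} gives
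$O(q^{3/2}\sqrt n)$ vertices for ordinary minors. We do not know the right dependence on
$q$ for fat minors.

Finally, the dichotomy in \cite{wheel} is exact, while the two outcomes of
Theorem~\ref{bounded} can hold together. It would be interesting to find graphs $H$ for
which the absence of a bounded fat model of $H$ is characterised, up to a change of
parameters, by a decomposition along local separators made of balls.

\end{document}
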